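\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ONL}{\textsc{Onl}\xspace}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\CREP}{\textsc{Crep}\xspace}
\newcommand{\HREP}{\textsc{Hrep}\xspace}
\newcommand{\SIMPLE}{\textsc{Simple}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\disc}{\operatorname{disc}}

\title{Dynamic Balanced Graph Partitioning with Spare Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online balanced repartitioning, $n=k\ell$ nodes exchange requests in pairs,
and an algorithm pays for requests between different clusters and for migrating
nodes. It is compared with an offline optimum that has $\ell$ clusters of size
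$k$. Avin, Bienkowski, Loukas, Pacut and Schmid gave a deterministic
$O(k\log k)$-competitive algorithm that uses $(2+\eps)n$ space.

We show that $(1+\eps)n$ space suffices for the optimal ratio $O(k)$, provided
that some of the extra space comes as additional clusters. More precisely, for
every fixed $\eps\in(0,1)$ and every $s\ge0$, the deterministic competitive
ratio with $\ell+s$ clusters of capacity $(1+\eps)k$ is
$\Theta(k+k\ell/(s+1))$. Our bounds determine the ratio, up to constant factors,
for any number of clusters of capacity $\gamma k$, where $\gamma>1$ is any fixed
non-integer.
\end{abstract}

\section{Introduction}

A computation that is spread over several machines runs best when the tasks that
talk to each other share a machine. If the traffic changes over time, the
placement has to be revised online, and every revision has a price. Avin et
al.~\cite{ABLPS} formalized this as an online version of balanced graph
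partitioning with $\ell$ clusters of size $k$. Their main theorem states that a
deterministic algorithm, \CREP, is $O((1+1/\eps)\,k\log k)$-competitive if each
of its clusters can hold $(2+\eps)k$ nodes. They also proved that no
deterministic algorithm has a ratio below $k$.

This theorem leaves room in two respects. The ratio exceeds the lower bound by a
logarithmic factor, and more than half of the space stays empty. Merely shrinking
the clusters does not solve the second problem, since with capacity $(1+\eps)k$
the ratio grows with $\ell$~\cite{HNRS}. This paper shows that both losses
disappear once the algorithm has a small fraction of \emph{spare clusters}. It
also determines the competitive ratio for every number of them.

\subsection{The Model}

An instance of \emph{Balanced RePartitioning} (BRP) has a set $V$ of $n=k\ell$
nodes and a sequence $\sigma$ of requests, each a pair of nodes. An algorithm
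keeps every node in some cluster. Before serving a request, it may migrate nodes
at a cost of $\alpha$ each, where $\alpha\ge1$ is an integer. It then pays $1$ if
the two requested nodes are in different clusters. Our algorithms are described
as serving first and migrating afterwards; such migrations are carried out just
before the next request.

The offline optimum \OPT has $\ell$ clusters of capacity $k$. An online algorithm
\ONL has $m$ clusters of capacity $\gamma k$. It is \emph{$\rho$-competitive} if
$\ONL(\sigma)\le\rho\cdot\OPT(\sigma)+\beta$ for all $\sigma$, where $\beta$ does
not depend on $\sigma$. The setting of~\cite{ABLPS} is the case $m=\ell$.

\subsection{Our Contributions}

We prove the following theorem. Its hidden constants depend only on $\gamma$.

\begin{theorem}\label{thm:main}
Fix a non-integer $\gamma>1$. Let the online algorithm have $m$ clusters of
capacity $\gamma k$, and put $s=\lfloor\gamma\rfloor m-\ell$.
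\begin{enumerate}
\item[(a)] If $s\ge0$, there is a deterministic algorithm with competitive ratio
$O(k+k\ell/(s+1))$.
\item[(b)] Let $\ell>\gamma$, and let $k$ be at least a constant depending on
$\gamma$. If $s\ge0$, every deterministic algorithm has ratio
$\Omega(k+k\ell/(s+1))$. If $s<0$, none is competitive.
\end{enumerate}
\end{theorem}

Three consequences, each for a fixed $\eps\in(0,1)$, are worth stating separately.

\begin{description}
\item[Optimal Ratio in Almost No Extra Space:]
With $\lceil(1+\eps)\ell\rceil$ clusters of capacity $(1+\eps)k$, the ratio is
$\Theta(k)$. This improves the main theorem of~\cite{ABLPS} in the ratio and in
the space simultaneously.

\item[The Whole Trade-off:]
With $\ell+s$ clusters of capacity $(1+\eps)k$, the ratio is
$\Theta(k+k\ell/(s+1))$. So it is $O(k)$ exactly when $s+1=\Omega(\ell)$.

\item[The Original Setting:]
For $m=\ell$ we obtain $O(k)$ with capacity $(2+\eps)k$, and $O(k\ell)$ with
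capacity $(1+\eps)k$. The published bounds are $O(k\log k)$~\cite{ABLPS} and
$O(k\ell\log k)$~\cite{RW22}.
\end{description}

Section~\ref{sec:simple} gives a simple algorithm that loses a factor $\log k$.
Section~\ref{sec:hrep} removes this factor, and Section~\ref{sec:lower} proves
the lower bounds. The theorem does not give tight bounds for all $m$ when
$\gamma$ is an integer. Our constants deteriorate quickly as $\gamma$ approaches
an integer from above, so the bound of~\cite{ABLPS} can be better if $\eps$
shrinks with $k$. We make no claim about running time.

\subsection{A Practical Motivation}

Think of nodes as virtual machines and of clusters as servers. The augmentation
of~\cite{ABLPS} asks that every server be less than half full on average. An
operator is more likely to leave a little headroom on each server and to keep a
few servers in reserve. Theorem~\ref{thm:main} shows that, up to a constant
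factor, this gives the same worst-case guarantee as any larger overprovisioning
that does not fit all nodes on one server.

\section{Related Work}

BRP was introduced in~\cite{ABLPS}. Forner et al.~\cite{FRS} achieved the ratio
$O(k\log k)$ in polynomial time, and Rajaraman and Wasim~\cite{RW22} achieved
$O(k\ell\log k)$ with capacity $(1+\eps)k$. Without augmentation, the
deterministic ratio is $\Omega(k\ell)$~\cite{PPS}; upper bounds are
$O(k^2\ell^2)$~\cite{ABLPS} and $2^{O(k)}\ell$~\cite{BBKRSV}. Randomized
algorithms have been studied for two clusters~\cite{BS} and for requests along a
ring~\cite{RSZ23,BBET}.

In the learning variant~\cite{HNS}, the requests admit a partition that cuts none
of them. Henzinger et al.~\cite{HNRS} proved that its deterministic ratio is
$\Theta(\ell\log k)$ for small augmentation, and R\"acke et al.~\cite{RSZ24}
gave tight bounds against a stronger offline algorithm. Rajaraman and
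Wasim~\cite{RW25} consider components that must stay collocated while nodes arrive
and depart. We know of no earlier analysis of spare clusters in BRP. The factor
$\ell/(s+1)$ in our bound resembles the ratio of paging with $s$ extra
pages~\cite{ST}.

We use several existing ideas. The components, their merging rule, the overflow
potential in Lemma~\ref{lem:packing} and the averaging argument for lower bounds
come from~\cite{ABLPS}. Maintaining a packing through the sensitivity of an
integer program is due to Sanders et al.~\cite{SSS}, and was applied to
partitioning in~\cite{HNRS,RW22}. Time-expanded request graphs appear
in~\cite{RSZ24}. Choosing a threshold by averaging and letting regions overwrite
one another is standard in metric partitioning~\cite{CKR}. Measuring the squared
distance to a moving comparator is standard in online learning~\cite{Z}.

\section{A Simple Upper Bound}\label{sec:simple}

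In this section and the next, $\eps\in(0,1)$ is fixed, the algorithm has $\ell+s$
clusters of capacity $(1+\eps)k$, and $O(\cdot)$ hides only a dependence on
$\eps$. By leaving clusters unused, we may assume $0\le s<\ell$. We fix an input
$\sigma$ and write
\[
 \delta=\eps/20,\qquad \lambda=\ell/(s+1)\ge1,\qquad F=\OPT(\sigma)/\alpha .
\]
Our goal is the ratio $O(\lambda k)$. A set of nodes is \emph{large} if it has at
least $\delta k$ elements. We first develop two tools that both of our algorithms
use.

\subsection{Maintaining Components}\label{sec:components}

The nodes are partitioned into \emph{components}, initially singletons. A request
between two different components is \emph{recorded} as a \emph{pending} edge. A
set of $j\ge2$ components is \emph{mergeable} if it spans at least $\alpha(j-1)$
pending edges. If recording a request creates mergeable sets, we merge one with
the most components. Its members are the \emph{parts} of the new component, and
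the pending edges between them become \emph{internal} edges.

After that, the algorithm may \emph{dissolve} components. Dissolving $D$ replaces
it by singletons and discards its internal edges and all pending edges incident
to it. Let $\D$ be the collection of all components dissolved on $\sigma$. The
dissolutions that contain a node divide its history into \emph{lives}. Every edge
that is present was recorded during the current lives of both its endpoints.

\begin{lemma}\label{lem:sparse}
Except between the recording of a request and the ensuing merge, any $j\ge2$
components span fewer than $\alpha(j-1)$ pending edges. The internal edges of
every component form $\alpha$ edge-disjoint spanning trees of it.
\end{lemma}

\begin{proof}
We use induction. After a request is recorded, any $j$ components span at most
$\alpha(j-1)$ pending edges, and every mergeable set spans the new edge. Suppose
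that a set $\mathcal A$ is merged, and let $\mathcal X$ be a nonempty set of other
components. The set $\mathcal X$ does not span the new edge, so it is not
mergeable. Neither is $\mathcal A\cup\mathcal X$, by maximality. Since
$\mathcal A$ spans exactly $\alpha(|\mathcal A|-1)$ edges, the new component and
$\mathcal X$ together span fewer than $\alpha|\mathcal X|$. A dissolution
preserves the bound because the new singletons have no pending edges.

By the theorem of Nash-Williams~\cite{NW}, a multigraph in which any $j\ge1$
vertices span at most $\alpha(j-1)$ edges is a union of $\alpha$ forests. Apply
it to $\mathcal A$, with each part contracted. By the edge count, each forest is
a spanning tree. Combine these trees with the trees of the parts.
\end{proof}

The \emph{color} of a node is the cluster in which \OPT currently keeps it. A set
is \emph{pure} if it has one color, and \emph{mixed} otherwise. For a component
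$C$ at a given time, let $\chi(C)$ be its number of colors, and define its
\emph{fault}
\[
 \varphi(C)=\frac{\#\{\text{internal edges of $C$ paid by \OPT}\}}{\alpha}
 +\#\{\text{\OPT migrations of nodes of $C$ in their current lives}\}.
\]
If no life of a node occurs in two members of a collection of components, then
their faults sum to at most $F$. This applies in particular to $\D$.

\begin{lemma}\label{lem:orders}
For every component $C$, an online algorithm can compute $\alpha$ linear orders
of $C$ such that the number of consecutive pairs with different colors, averaged
over the orders, is at most $2\varphi(C)$.
\end{lemma}

\begin{proof}
Take one of the $\alpha$ spanning trees of $C$. Replace every node $v$ by a path.
This path has a vertex $(v,t)$ for each tree edge at $v$, where $t$ is the time at
which the edge was recorded. These vertices appear in order of time and are
followed by a \emph{terminal} for the present time. Let a tree edge $uv$ recorded
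at time $t$ join $(u,t)$ and $(v,t)$. The result is again a tree. Order $C$ by the
first visits of a depth-first walk to the terminals.

For the analysis, give each vertex the color that its node had at the
corresponding time. A bichromatic edge is either a request paid by \OPT, or a
path edge during which \OPT migrated the node. The walk crosses such an edge
between any two consecutive terminals of different colors, and it uses every edge
at most twice. Averaging over the edge-disjoint trees gives the bound.
\end{proof}

Every order has at least $\chi(C)-1$ color changes. Hence
\begin{equation}\label{eq:colors}
 |C|/k\le\chi(C)\le1+2\varphi(C),\qquad\text{and}\qquad
 \varphi(C)\ge\tfrac12\ \text{ if $C$ is mixed}.
\end{equation}

\begin{lemma}\label{lem:comm}
An algorithm that keeps each component within one cluster has communication cost
$O(\alpha(k|\D|+kF+n))$.
\end{lemma}

\begin{proof}
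The algorithm pays only for recorded requests. By Lemma~\ref{lem:sparse}, fewer
than $\alpha n$ of them are present at the end. At most
$\alpha\sum_{D\in\D}|D|\le\alpha k(|\D|+2F)$ are discarded as internal edges.

It remains to count those discarded while pending. Call a pending edge
\emph{split} if its endpoints have different colors. A cluster of \OPT meets at
most $k$ components, so it contains fewer than $\alpha k$ pending edges. An edge
is split when recorded only if \OPT pays for it, and one migration of \OPT splits
fewer than $\alpha k$ edges. So at most $\alpha kF$ edges are ever split. The
unsplit edges discarded with $D$ lie within $\chi(D)$ clusters of \OPT. There are
at most $\alpha k\chi(D)$ of them, and these numbers sum to at most
$\alpha k(|\D|+2F)$.
\end{proof}

\subsection{Assigning Groups to Clusters}

A \emph{grouping} is a partition of $V$ into named \emph{groups}, each a union of
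components. It is \emph{packable} if its large groups fit into $\ell+s$ bins of
capacity $(1+5\delta)k$. Our algorithms produce a grouping after every request. A
\emph{change} occurs when a node belongs to different groups in two consecutive
groupings.

We use the sensitivity theorem of Cook et al.~\cite{CGST} in the following form.
For every integer matrix $M$ there is a constant $\Gamma$ with this property: if
$z$ is a nonnegative integer solution of $Mz=c$, and $Mz'=c'$ has a nonnegative
integer solution, then it has one with $\|z-z'\|_1\le\Gamma\|c-c'\|_1$.

\begin{lemma}\label{lem:packing}
Given online a sequence of packable groupings with $N$ changes in total, one can
keep every group within one cluster using $O(N+n)$ migrations.
\end{lemma}

\begin{proof}
Let $\mu=\delta^2k$. Each group $G$ has an integer \emph{type} $\tau(G)$,
initially $0$. Whenever $\bigl||G|-\tau(G)\mu\bigr|\ge\mu$, we \emph{retype} $G$
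by setting $\tau(G)$ to an integer nearest to $|G|/\mu$. Count the first
assignment of each node as a change. Then every retyping of a group needs at
least $\mu/2$ new changes involving it, so there are $O((N+n)/k)$ retypings.

Call $G$ \emph{heavy} if $\tau(G)\ge1/\delta+1$, and \emph{light} otherwise. A
light group has at most $2\delta k$ nodes. A heavy group is large, and its size
is within a factor $1+\delta$ of its \emph{nominal size} $\tau(G)\mu$.

\emph{Heavy groups.} A \emph{configuration} is a possibly empty multiset of heavy
types with total nominal size at most $(1+\delta)(1+5\delta)k$. We ensure that
the heavy groups in each cluster form a configuration. They then occupy at most
$(1+\delta)^2(1+5\delta)k\le(1+8\delta)k$ slots of it.

Let $z$ count the clusters with each configuration. It satisfies a system $Mz=c$
which prescribes the number of clusters and the number of groups of each heavy
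type. The matrix $M$ depends only on $\delta$, and the system has a nonnegative
integer solution whenever the grouping is packable. If $j$ groups are retyped in
a step, then $c$ changes by at most $2j$, so there is a new solution at distance
$O(j)$ from $z$. We remove the heavy groups from the clusters that held a retyped
heavy group and from those whose configuration is now in surplus. These are
$O(j)$ clusters. We then realize the missing configurations in them, using
$O(jk)$ migrations.

\emph{Light groups.} A light group that was light and nonempty in the previous
step stays where it is. The other light groups are \emph{unplaced}. Nodes that
changed into a placed group move to its cluster. Next, from every cluster with
more than $(1+9\delta)k$ nodes we \emph{evict} all light groups, which become
unplaced. Finally, we put the unplaced groups one by one into a cluster that
currently has at most $k$ nodes. Such a cluster exists because $n=k\ell$. All
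loads are now at most $(1+9\delta)k\le(1+\eps)k$.

Apart from evictions, each migration is charged to a change or, at $O(k)$ per
retyping, to a retyping. To bound evictions, consider the total amount by which
the loads exceed $(1+8\delta)k$. Placing an unplaced group does not increase it,
and any other arriving node increases it by at most $1$. An eviction from a
cluster with load $y>(1+9\delta)k$ decreases it by
$y-(1+8\delta)k\ge\delta y/2$. Hence $O(N+n)$ nodes are evicted in total.
\end{proof}

\subsection{The Algorithm}

The algorithm \SIMPLE uses the components themselves as groups. A merged
component inherits the name of a largest part. \SIMPLE dissolves every component
with more than $k$ nodes. If the grouping is then not packable, it dissolves all
large components, after which the grouping is packable. It places the groups by
Lemma~\ref{lem:packing}.

\begin{theorem}\label{thm:simple}
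\SIMPLE is $O(\lambda k\log(2k))$-competitive.
\end{theorem}

\begin{proof}
A component with more than $k$ nodes is mixed, so by \eqref{eq:colors} at most
$2F$ such components are dissolved. Suppose that the grouping is not packable.
The pure components fit into the $\ell$ clusters of \OPT, and any other component
fits into a bin of its own. So at least $s+1$ large components are mixed, and all
of them are dissolved. This happens at most $2F/(s+1)$ times, and each time at
most $\ell/\delta$ components are dissolved.

Thus $|\D|=O(\lambda F)$, and by \eqref{eq:colors} there are $O(n+\lambda kF)$
lives in total. Within a life, a node changes its group only when the size of its
component at least doubles. So each life causes $O(\log(2k))$ changes.
Lemmas~\ref{lem:comm} and~\ref{lem:packing} complete the proof.
\end{proof}

\section{Algorithm {\sc Hrep}}\label{sec:hrep}

We now present \emph{Home-based REPartitioning} (\HREP), which is
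$O(\lambda k)$-competitive. The logarithm in Theorem~\ref{thm:simple} arises
because a node may follow its component through $\log k$ merges in every life.
\HREP learns from earlier lives which nodes belong together and gives such nodes
a common \emph{home}. Merges within a home cause no migration.

\subsection{Algorithm Definition}

The \emph{level} of a component $C$ is $\max\{0,\lceil\log_2(2k/|C|)\rceil\}$. So
level $0$ means $|C|\ge2k$, and level $i\ge1$ means $2k/2^i\le|C|<4k/2^i$. There
are $L=\lceil\log_2(2k)\rceil+1$ levels. We set
\[
 g_i=\frac{\delta^3}{64(i+1)^2},\qquad g=g_{L-1},\qquad
 b=\lceil\sqrt k\,\rceil,\qquad T=\frac{L}{g^2},
\]
and assume that
\begin{equation}\label{eq:largek}
 T\le(b-1)g/2\qquad\text{and}\qquad Lb\le\delta^2k/4 .
\end{equation}
This holds for all $k$ above a constant depending on $\eps$. For smaller $k$,
\HREP runs \SIMPLE. Note that \eqref{eq:largek} gives $b-1\ge2/g^2$, $b-1\ge L$
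and $\delta k>1$.

\subsubsection{Stage 1: Maintaining Homes}

\HREP keeps an \emph{affinity matrix} $x\in[0,1]^{V\times V}$, initially zero,
whose row sums are at most $k$. For a nonempty set $K$ of nodes, write
$x(K,v)=\frac1{|K|}\sum_{w\in K}x(w,v)$. Every node has one home or is
\emph{homeless}. Initially all nodes are homeless.

A home $H$ is created from a set $K_H$ of at least $b-1$ nodes, its
\emph{anchor}. Its \emph{profile} is the function $f_H(v)=x(K_H,v)$, frozen at
the time of creation. We choose a \emph{threshold}
$\theta_H\in[1-\delta,1-\delta/2]$ such that
\begin{equation}\label{eq:threshold}
 \#\{(v,i): 0\le i<L,\ |f_H(v)-\theta_H|<g_i\}\le\delta^2k/4 .
\end{equation}
Such a threshold exists. Indeed, $\sum_vf_H(v)\le k$, so at most $2k$ nodes have
$f_H(v)\ge1/2$, and only these can be counted. For a uniformly random threshold,
each of them is counted at most $\sum_i4g_i/\delta\le\delta^2/8$ times in
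expectation.

When $H$ is created, it becomes the home of every node $v$ with
$f_H(v)\ge\theta_H$, replacing any previous home. No node receives $H$ later, so
$H$ has at most $k/(1-\delta)$ nodes.

After every update of $x$, we check each node $v$ that has a home. If the
absolute changes made to the column $x(\cdot,v)$ since $v$ received this home sum
to more than $T$, then $v$ \emph{expires} and becomes homeless.

A component $C$ is \emph{clean for $H$} if at least $(1-\delta)|C|$ of its nodes
have home $H$. It is \emph{clean} if this holds for some $H$. The matrix and the
homes are modified by the following three operations.

\begin{enumerate}
\item \emph{Review of a component $C$ of level $i$.}
A node $v\in C$ is \emph{exposed} if it is homeless, or if
$|f_H(v)-\theta_H|<g_i$ for some $H$ that is at least as new as the home of $v$.
Among the unexposed nodes, choose a maximal family of disjoint \emph{pairs} whose
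two nodes have different homes. For each pair $(u,v)$, where $u$ has the newer
home $H$, let $\eta=1/(g_i^2|K_H|)\le1/2$. For every $w\in K_H$, put
$\Delta_w=x(w,u)-x(w,v)$, subtract $\eta\Delta_w$ from $x(w,u)$, and add it to
$x(w,v)$. All pairs are processed simultaneously.

\item \emph{Dissolution of a component $D$.}
\begin{enumerate}
\item Review $D$.

\item Call $v\in P$ an \emph{outlier} of a set $P$ if $x(P,v)<1-\delta/2$. In
each of the $\alpha$ orders of $D$ from Lemma~\ref{lem:orders}, repeatedly cut off
the shortest prefix that has at least $b$ outliers. These prefixes are the
\emph{pieces} of the order. What is left when there is no such prefix is its
\emph{remainder}. Let $y(D)$ be the average number of pieces per order.

\item Dissolve $D$ as in Section~\ref{sec:components} and make its nodes homeless.
Take an order with at most $y(D)$ pieces. Create one home for each of its pieces,
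whose anchor is the piece without its last node. If the remainder has at least
$b-1$ nodes, create one more home with the remainder as its anchor.

\item For each order $\pi$, form a matrix $x^\pi$ from $x$ as follows. In each
piece $P$ of $\pi$, choose $b$ outliers $v$, and for all $w\in P$ increase
$x(w,v)$ by $\frac{k}{b|P|}(1-x(w,v))$. Here $k/(b|P|)\le1$, since $|P|\ge b$.
Replace $x$ by the average of the matrices $x^\pi$. Then replace each row by its
Euclidean projection onto $\{z\in[0,1]^V:\sum_vz_v\le k\}$.
\end{enumerate}

\item \emph{Reset.}
For every node $v$ with a home $H$ and every $w\in K_H$, multiply $x(w,v)$ by
$1-L/|K_H|$. Then make all nodes homeless.
\end{enumerate}

\subsubsection{Stage 2: Grouping Components}

A \emph{run} is a maximal sequence of components of the same level in which each
is a part of the next. When a grouping is computed, a run is \emph{attached} to a
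home $H$ if its component has been clean for $H$ at every grouping since the run
began, including the present one. Otherwise the run is \emph{loose}. The
components whose runs are attached to $H$ together form a group named $H$. The
component of a loose run is a group by itself, named after the run. In the
initial grouping, all runs are loose singletons.

\HREP handles a request as follows.
\begin{enumerate}
\item Serve the request, and record it if it joins different components. If a set
of components is to be merged, first review each part whose level is greater than
the level of the union, and then merge.
\item While some large component is not clean, apply the dissolution operation to
it.
\item Compute the grouping. If it is not packable, reset and return to step~2.
\item Place the groups by Lemma~\ref{lem:packing}.
\end{enumerate}
The loop terminates. Each dissolution decreases the number of large components.
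If no dissolution follows a reset, then there are no homes and no large
components, so there are no large groups.

\subsection{Analysis: Structural Properties}

All three operations keep $x$ in $[0,1]^{V\times V}$ with row sums at most $k$.
The projection in operation 2(d) lowers the entries of an overfull row by a common
amount, truncated at $0$, until their sum is $k$. So it removes no more than was
just added. The sum of the absolute changes to $x$ is therefore at most
\begin{equation}\label{eq:variation}
 2/g_i^2\ \text{ per pair at level $i$},\qquad
 2k\,y(D)\ \text{ in operation 2(d)},\qquad nL\ \text{ per reset}.
\end{equation}

A component of level $0$ is never clean, so it is dissolved in the step that
creates it. In a merge, at most one part has the level of the union. Hence every
run that ends does so with a review, and its last component is less than twice as
large as its first. In one life, a node takes part in at most one review of each
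level.

\begin{lemma}\label{lem:fresh}
Let $v$ have a home, and let $H$ be at least as new as that home. Then $H$ was
created in the current life of $v$, and $|x(K_H,v)-f_H(v)|\le g/2$. Moreover,
$f_H(v)\ge\theta_H$ if and only if $H$ is the home of $v$.
\end{lemma}

\begin{proof}
A life begins without a home, and homes are assigned only when they are created.
This gives the first claim. The node $v$ has held its present home ever since $H$
was created, which gives the last claim. As $v$ has not expired, its column has
changed by at most $T$ since then. Finally, $T/|K_H|\le g/2$ by
\eqref{eq:largek}.
\end{proof}

\begin{lemma}\label{lem:cover}
The dissolution of $D$ creates at most $y(D)+1$ homes, and operation 2(c) leaves
at most $b(y(D)+1)$ nodes of $D$ homeless.
\end{lemma}

\begin{proof}
The first claim is immediate. Pieces are shortest prefixes and the remainder is
not a piece, so every anchor has fewer than $b$ outliers. Every other node $v$ of
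the anchor has $f_H(v)\ge1-\delta/2\ge\theta_H$ and receives a home. So at most
$b$ nodes of each piece, and at most $b$ nodes of the remainder, stay homeless.
\end{proof}

\subsection{Analysis: Overview}

The \emph{discord} $\disc(C)$ of a reviewed component is $|C|$ minus the largest
number of its nodes that share a home, measured when the review starts. We use
the following totals over the whole input:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$Z$ & discord of all reviews, & $d=|\D|$ & dissolutions,\\
$p$ & pairs in all reviews, & $y=\sum_{D\in\D}y(D)$ & pieces,\\
$r$ & resets, & $e$ & expirations.
\end{tabular}
\end{center}

In Section~\ref{sec:opt} we compare $x$ with the partition of \OPT. The update for
a pure pair or piece brings $x$ closer to that partition, while a cost of $\alpha$
paid by \OPT can set it back by only $O(k)$. This bounds $p$ and $y$. A reset is
different: it shows that at least $s+1$ groups rely on wrong affinities, and it
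removes some of those. A second potential, which counts only wrong affinities,
therefore bounds $r$.

In Section~\ref{sec:alg} we bound the discord in terms of $p$, $y$ and $r$. Since
there are few nodes near any threshold, most discord produces pairs. We then show
that group changes are paid for by discord and by changes of home.

\subsection{Analysis: Lower Bound on OPT}\label{sec:opt}

Let $A(w,v)=1$ if $w$ and $v$ have the same color, and $A(w,v)=0$ otherwise.
Define
\[
 \Phi=\sum_{w,v}\bigl(x(w,v)-A(w,v)\bigr)^2,\qquad
 \Psi=\sum_{w,v}x(w,v)\bigl(1-A(w,v)\bigr).
\]
Both are nonnegative. Initially $\Phi=nk$ and $\Psi=0$. Changing an entry of $x$
by $a$ changes $\Phi$ by at most $2|a|$ and $\Psi$ by at most $|a|$.

\begin{lemma}\label{lem:reset}
Every reset decreases $\Psi$ by at least $(s+1)\delta^2kL$.
\end{lemma}

\begin{proof}
Consider the unpackable grouping that causes the reset. For every large group $G$
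there is a home $H$ shared by at least $(1-\delta)|G|$ of its nodes. For a group of
attached runs this holds by definition. A large loose component is clean, because
step~2 has finished. In particular, $|G|\le k/(1-\delta)^2\le(1+5\delta)k$.

Call a large group $G$ \emph{good} if at least $(1-4\delta)|G|$ of its nodes have
the same color. Packing the good groups by that color uses $\ell$ bins, each with
load at most $k/(1-4\delta)\le(1+5\delta)k$. Any other large group fits into a bin
of its own. So at least $s+1$ large groups are not good.

Fix such a group $G$ and its home $H$. Let $G'$ be the set of nodes of $G$ with
home $H$. For each $w\in K_H$, at least $3\delta|G|$ nodes of $G'$ differ from $w$
in color. By Lemma~\ref{lem:fresh}, $1-x(K_H,v)\le\delta+g/2\le2\delta$ for
$v\in G'$. Since $x(1-A)\ge(1-A)-(1-x)$ entrywise,
\[
 \frac1{|K_H|}\sum_{w\in K_H}\sum_{v\in G'}x(w,v)\bigl(1-A(w,v)\bigr)
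 \ge3\delta|G|-2\delta|G|\ge\delta^2k .
\]
On these entries, the reset lowers $\Psi$ by $L$ times the left-hand side.
Different groups involve different columns, and no entry increases.
\end{proof}

\begin{lemma}\label{lem:potential}
It holds that $nLr=O(\lambda kF)$ and $p+ky=O(\lambda kF+nk)$.
\end{lemma}

\begin{proof}
We consider the three kinds of events, other than resets, that change the
potentials.

\emph{Migrations of \OPT.} A migration alters at most $4k$ entries of $A$. Each of
them changes either potential by at most $1$. The total increase is $O(kF)$.

\emph{Reviews.} Let $(u,v)$ be a pair in a review of level $i$, with newer home
$H$. Both nodes are unexposed, so Lemma~\ref{lem:fresh} gives
$f_H(u)\ge\theta_H+g_i$ and $f_H(v)\le\theta_H-g_i$. By the same lemma, the
average of $\Delta_w$ over $K_H$ is at least $2g_i-g\ge g_i$.

If the reviewed component is pure, then $A(w,u)=A(w,v)$ for all $w$. The update
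leaves $\Psi$ unchanged and decreases $\Phi$ by
\[
 2\eta(1-\eta)\sum_{w\in K_H}\Delta_w^2\ge\eta|K_H|g_i^2=1 .
\]
If the component $C$ is mixed, then by \eqref{eq:variation} each of its pairs
increases either potential by at most $4/g_i^2$. By \eqref{eq:colors} and the
definition of levels, $|C|\le8\cdot2^{-i}k\varphi(C)$. Reviewed components of one
level share no life of a node, so their faults sum to at most $F$. Hence there are
$O(2^{-i}kF)$ pairs in mixed components of level $i$. The series
$\sum_i2^{-i}/g_i^2$ converges. So all reviews together increase $\Phi$ by at most
$-p+O(kF)$, and $\Psi$ by $O(kF)$.

\emph{Operation 2(d).} Compare $x^\pi$ with $x$. Distinct pieces of $\pi$ modify
distinct entries. Let $P$ be a pure piece, so that $A=1$ on $P\times P$. It does
not affect $\Psi$. Each chosen outlier $v$ has
$\sum_{w\in P}(1-x(w,v))^2\ge\delta^2|P|/4$, and the update removes at least a
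fraction $k/(b|P|)$ of this sum. So $P$ decreases $\Phi$ by at least
$\delta^2k/4$.

A mixed piece changes $x$ by at most $k$ in total, so it increases either
potential by at most $2k$. It contains two consecutive nodes of different colors.
By Lemma~\ref{lem:orders}, an order has at most $2\varphi(D)$ mixed pieces on
average. Both potentials are convex in $x$, so the average of these bounds applies
to the average of the $x^\pi$. The projection does not increase $\Phi$, because
the rows of $A$ lie in the convex set onto which we project. It does not increase
$\Psi$, because it only lowers entries. In total, these operations increase $\Phi$
by at most $-\delta^2ky/4+O(kF)$, and $\Psi$ by $O(kF)$.

The total increase of $\Psi$ is thus $O(kF)$. Lemma~\ref{lem:reset} gives
$Lr=O(F/(s+1))$, and multiplying by $n=k\ell$ gives the first claim. A reset
increases $\Phi$ by at most $2nL$. Therefore
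\[
 p+\delta^2ky/4\le nk+O(kF)+2nLr,
\]
which gives the second claim.
\end{proof}

\subsection{Analysis: Upper Bound on HREP}\label{sec:alg}

Let $B=p+ky+nLr+nL$.

\begin{lemma}\label{lem:discord}
Each of $Z$, $kd$, $\sum_{D\in\D}|D|$ and $e$ is $O(B)$.
\end{lemma}

\begin{proof}
In a review, the nodes that are neither exposed nor paired share a home. So $Z$
is at most $2p$ plus the total number of exposures, that is, of occasions on which
a reviewed node is exposed.

Suppose that $v$ is exposed at level $i$ because of the threshold of $H$. By
Lemma~\ref{lem:fresh}, this happens in the life of $v$ during which $H$ was
created. It therefore happens at most once for each triple $(v,H,i)$. By
\eqref{eq:threshold} and Lemma~\ref{lem:cover}, there are at most
$(\delta^2k/4)(y+d)$ such exposures.

A node that is homeless in a review was left homeless, during its current life, by
the initialization, a reset, an expiration or operation 2(c). There are at most
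$n+nr+e+b(y+d)$ such events, counted per node, and each causes at most $L$
exposures. An expiration needs column changes of more than $T=L/g^2$, and
different expirations use different changes. So \eqref{eq:variation} gives
\begin{equation}\label{eq:expire}
 Le\le g^2\bigl(2p/g^2+2ky+nLr\bigr)\le2p+2ky+nLr .
\end{equation}
Adding these bounds and using $Lb\le\delta^2k/4$, we obtain
\begin{equation}\label{eq:Z}
 Z\le4p+2ky+nL+2nLr+\frac{\delta^2k}{2}(y+d).
\end{equation}
Every dissolved component is large and is not clean when its review starts. Hence
\[
 \delta^2kd\le\delta\sum_{D\in\D}|D|\le Z .
\]
The term of \eqref{eq:Z} that contains $d$ is therefore at most $Z/2$, and so
$Z=O(B)$. The other bounds follow from the last display and \eqref{eq:expire}.
\end{proof}

\begin{lemma}\label{lem:changes}
The groupings computed by \HREP have $O(B)$ changes in total.
\end{lemma}

\begin{proof}
Let $R$ count the \emph{rehomings}, that is, the occasions on which a node gains,
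loses or switches its home. Each home is given to at most $2k$ nodes, so
Lemma~\ref{lem:discord} yields
\[
 R\le2k(y+d)+\sum_{D\in\D}|D|+e+nr=O(B).
\]

Consider a finished run with first component $C$ and last component $C'$. Let $h$
be the number of rehomings of nodes while they belong to this run, up to the start
of its review. Call the run \emph{calm} if $\disc(C')+h\le\delta|C|$.

In a calm run, let $H$ be the most frequent home in $C'$ when the review starts.
At any earlier time of the run, at most $\disc(C')+h$ nodes of its component did
not have home $H$. So the component was always clean for $H$, and the run was
attached to $H$ at each of its groupings. For a finished run that is not calm,
$|C'|<2(\disc(C')+h)/\delta$. The last components of all finished runs that are
not calm, together with those of the unfinished runs, thus have total size at most
$2(Z+R)/\delta+n$.

There is at most one merge between consecutive groupings. So a node changes its
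group only if its life ends, its run becomes loose, or it passes directly from one
run to another. The first case occurs $\sum_{D\in\D}|D|$ times. A run that is
unfinished or not calm accounts for at most three changes per node of its last
component: on entering, on becoming loose and on leaving.

In the remaining case, a node $v$ passes from a calm run attached to $H$ to a calm
run attached to $H'\ne H$. Then $v$ does not have home $H$ at the review of the
first run, or does not have home $H'$ at the review of the second, or is rehomed
between the starts of these two reviews. There are at most $2Z+R$ such changes.
All these numbers are $O(B)$.
\end{proof}

\subsection{Analysis: Competitive Ratio}

\begin{theorem}\label{thm:hrep}
Fix $\eps\in(0,1)$. With $\ell+s$ clusters of capacity $(1+\eps)k$, where
$s\ge0$, \HREP is $O(k+k\ell/(s+1))$-competitive.
\end{theorem}

\begin{proof}
As before, use only $\min\{s,\ell-1\}$ of the spare clusters. It suffices to show
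the ratio $O(\lambda k)$. If \eqref{eq:largek} fails, then $k=O(1)$ and
Theorem~\ref{thm:simple} applies.

Otherwise, Lemma~\ref{lem:potential} gives $B=O(\lambda kF+nk)$. The groupings
passed to Lemma~\ref{lem:packing} are packable and form a subsequence of those
counted in Lemma~\ref{lem:changes}. So the migration cost is $O(\alpha B)$. Every
component lies within a group. By Lemmas~\ref{lem:comm} and~\ref{lem:discord},
the communication cost is $O(\alpha(B+kF))$. Since $\alpha F=\OPT(\sigma)$,
\[
 \HREP(\sigma)\le O(\lambda k)\cdot\OPT(\sigma)+O(\alpha nk).\qedhere
\]
\end{proof}

Theorem~\ref{thm:main}(a) follows. Let $q=\lfloor\gamma\rfloor$, and view each of
the $m$ clusters as $q$ virtual clusters of capacity $\gamma k/q$. There are
$\ell+s$ virtual clusters, and $1<\gamma/q<2$. Run \HREP on them. Its real cost is
at most its virtual cost.

\section{Lower Bounds}\label{sec:lower}

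We prove Theorem~\ref{thm:main}(b) by comparing an online algorithm with the
average of a family of static solutions. The bound $k$ is from~\cite{ABLPS}. The
dependence on $\ell/(s+1)$ comes from a collection of paths that is one path too
large for the online algorithm.

\begin{theorem}
Let $1\le\gamma<\ell$, $q=\lfloor\gamma\rfloor$, $c=(q+1-\gamma)/(2q+2)$ and
$k\ge1/c$. Let \ONL be deterministic, with $m$ clusters of capacity $\gamma k$,
and put $s=qm-\ell$. If $s<0$, then \ONL is not competitive. Otherwise its ratio
is $\Omega(k+k\ell/(s+1))$, with a constant depending only on $\gamma$.
\end{theorem}

\begin{proof}
Suppose that a graph on $V$ has an edge between different clusters in every
placement available to \ONL. Always requesting such an edge makes \ONL pay at
least $1$ per request, for communication or for migration. Suppose also that there
is a family of offline placements such that each edge is cut by at most a fraction
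$\xi$ of them. Some placement in the family then serves $\sigma$ at cost at most
$\xi|\sigma|$, after a reorganization of bounded cost. So the ratio of \ONL is at
least $1/\xi$.

First take a cycle on all $n$ nodes, which fits into no cluster of \ONL. The $k$
partitions of the cycle into arcs of $k$ nodes cut disjoint sets of edges. This
gives the bound $k$.

Next take $P=qm+1=\ell+s+1$ disjoint paths with $a=\lfloor\gamma k/(q+1)\rfloor+1$
nodes each. A cluster of \ONL holds at most $q$ whole paths, so \ONL always cuts
some path. Put $t=k-a$, and note that $t\ge2ck-1\ge ck\ge1$. If $s<0$, then
$P\le\ell$. In this case \OPT keeps every path whole, and \ONL is not competitive.

Let $s\ge0$. If $(s+1)(1/c+2)>\ell$, then $k\ell/(s+1)=O(k)$ and the cycle
suffices. Otherwise, we define a placement for each $i\in\mathbb Z_P$ and
$j\in\mathbb Z_t$. In the paths $i,i+1,\dots,i+s$, cut every edge whose position
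along its path is congruent to $j$ modulo $t$. This produces segments of at most
$t$ nodes, and there are at most $(s+1)(k/t+2)\le\ell$ of them. Put the other
$\ell$ paths into distinct clusters, and add at most one segment to each cluster.
No cluster receives more than $a+t=k$ nodes. In particular, $V$ has enough nodes
for the $P$ paths, and the unused nodes fill the remaining slots.

Every edge is cut by at most $s+1$ of these $Pt$ placements. The ratio is
therefore at least $Pt/(s+1)\ge ck\ell/(s+1)$. Together with the bound $k$, this
proves the theorem.
\end{proof}

\section{Conclusion}

We determined the deterministic competitive ratio of BRP for any number of online
clusters and any fixed non-integer capacity factor. In particular, an arbitrarily
small constant fraction of extra space gives the optimal ratio $\Theta(k)$, if it
is divided between slightly larger clusters and a few spare ones.

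Our analysis uses the slack in each cluster both to round sizes and to tolerate a
few misplaced nodes in a home. It therefore leaves open whether $(1+\eps)\ell$
clusters of capacity exactly $k$ allow the ratio $O(k)$. A positive answer would
also settle the case of $\ell$ clusters of capacity exactly $2k$. The optimal
dependence on $\eps$ remains open as well.

\end{document}
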